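# Abundance and Contractions on Compact Kähler Threefolds: Short Proofs

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives short proofs of the two main theorems of Peternell's paper [Pe99]. They extend two basic facts of Mori theory to Kähler threefolds: a nef canonical bundle is semi-ample, and a canonical bundle which is not nef produces a contraction. As in [Pe99], the projective cases are taken as known.

Peternell deduces abundance from the classification of non-algebraic threefolds with $\kappa\le 0$ [CP00], crepant terminalisation, and the semi-ampleness criterion of Kawamata and Nakayama. The later work [CHP16], [DO24] covers simple threefolds too, but needs a log minimal model program and Chern class inequalities; see [OA26] for a conditional result in all dimensions. Closest to our argument is that of Jiang [Ji26], who treats positive algebraic dimension through the algebraic reduction, as we do. He uses that this map is almost holomorphic, together with Kähler versions of semi-stable reduction and of Ambro's canonical bundle formula.

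We need none of these tools. We show directly that, on a resolution, $K_X$ is torsion or comes from a semi-ample divisor on a curve or a surface. One integral takes the place of the canonical bundle formula. In algebraic dimension zero, a count of Weierstrass points and the Hodge index theorem take the place of the classification.

The contractions of [Pe99] come from a study of non-splitting families of rational curves begun in [CP97] and [Pe98]. Höring and Peternell [HP15], [HP16], and Hacon and Xie [HX26] in all dimensions, obtain them from a cone theorem on $X$. Our proof uses neither approach. It has three steps.

(1) Choose a very general Kähler class $\omega$ such that $\alpha=K_X+\omega$ is nef but not Kähler. All curves with $\alpha\cdot C=0$ are then proportional.

(2) If $\alpha^3>0$, find a surface $S$ with $\alpha^2\cdot S=0$. The Hodge index theorem supplies the negativity needed to blow it down.

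(3) If $\alpha^3=0$, then $X$ is uniruled. The Hodge index theorem shows that $\alpha$ vanishes on the ruling, which then gives the contraction unless some surface can be blown down to a point. At the corresponding place, [HP15] uses Păun's positivity theorem for relative adjoint classes.

The results are as follows.

**Theorem 1** *Let $X$ be a minimal Kähler threefold which is non-simple or Kummer. Then $K_X$ is semi-ample. In particular $\kappa(X)=\nu(X)$, and $K_X$ is torsion if $\kappa(X)=0$.*

**Theorem 2** *Every smooth compact Kähler threefold whose canonical bundle is not nef has a contraction.*

Here a *contraction* is a holomorphic map $\varphi:X\to Y$ onto a normal compact space, with connected fibres, such that $-K_X$ is $\varphi$-ample and $b_2(X)=b_2(Y)+1$. As in [Pe99], we do not assert that $Y$ is Kähler.

Two inputs on Kähler threefolds are quoted here as they are in [Pe99]: a case of Iitaka's inequality, and a criterion for uniruledness. For the second we use Brunella's theorem, which is why Theorem 2 no longer excludes simple threefolds with $\kappa=-\infty$. With the criterion of [CP00] instead, the same proof gives the original statement. No result of [CP97], [Pe98] or [Pe99] is used.

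Several ideas are borrowed. The section $s$ in (1.1) goes back to Ueno [Ue73], and reading off discriminant coefficients from fibre integrals is a known device. The use of flattening and Zariski decomposition follows Fujita [Fj86]. General polarisations are familiar from the minimal model program with scaling. The study of $S$ in step (2) is adapted from [HP16, §7], and Lemma 2.3 is a variant of the contraction theorem in [HP24]. The graph of a foliation, used in Lemma 2.4, comes from [BM16].

## Preliminaries

**(0.1)** A normal compact Kähler threefold is *minimal* if it is $\mathbf Q$-factorial and terminal and $K_X$ is nef. It is *simple* if no proper subvariety of positive dimension contains a very general point. It is *Kummer* if it is bimeromorphic to the quotient of a torus by a finite group. We write $a$, $\kappa$, $\nu$ for the algebraic, Kodaira and numerical dimension.

A *fibration* is a surjective holomorphic map with connected fibres. A divisor is *vertical* if it does not dominate the base. A class keeps its name when pulled back to a resolution of a subvariety. We use freely resolution of singularities, flattening, the classification of surfaces, and compactness of the components of the cycle space of a compact Kähler manifold.

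**(0.2)** Let $\beta$ be a nef class on a compact Kähler manifold $W$ of dimension $n\ge2$. Put $q(x,y)=x\cdot y\cdot\beta^{n-2}$ on $H^{1,1}(W,\mathbf R)$. If $\beta$ is Kähler, $q$ has signature $(1,h^{1,1}-1)$ by the Hodge index theorem. By continuity, $q$ always has at most one positive eigenvalue. This gives (a) and (b).

(a) *If $q(x,x)>0$ and $q(x,y)=0$, then $q(y,y)\le0$, with equality only if $q(y,\cdot)=0$.*

(b) *If $\beta$ is Kähler, two orthogonal classes of non-negative square are linearly dependent.*

In (c) and (d), $\beta$ is Kähler and $D$ is a nef $\mathbf Q$-divisor, not necessarily effective.

(c) *If all components of $D$ are orthogonal to a class $\gamma$ with $q(\gamma,\gamma)>0$, then $D=0$.*

Indeed, write $D=D^+-D^-$ with $D^\pm$ effective and without common components. Then $0\le q(D,D^+)\le q(D^+,D^+)$, so $D^+=0$ by (a). Now $D\cdot\beta^{n-1}\ge0$ gives $D^-=0$.

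(d) *If $D$ is vertical for a fibration onto a curve, then $D$ is the pull-back of a $\mathbf Q$-divisor.*

This is Zariski's lemma. The proof in [BHPV04, III.8.2] shows that a vertical divisor which is not a pull-back has $q(D,D)<0$.

**(0.3)** A compact manifold with $a=0$ contains only finitely many prime divisors [FF79]. By [Ca81], a covering family of curves on a compact Kähler manifold $W$ has a quotient. This is a meromorphic fibration whose very general fibres are the classes of points joined by chains of these curves. If its base is a point, $W$ is projective.

**(0.4)** Section 1 uses the following two results.

(a) Let $Y$ be a smooth projective surface and $\Delta$ a $\mathbf Q$-divisor with coefficients in $[0,1]$. If $K_Y+\Delta$ is pseudo-effective, the positive part of its Zariski decomposition is semi-ample [Fj84], [Fn12].

(b) Suppose a smooth compact Kähler threefold $W$ fibres over a curve of positive genus, and the general fibre has $\kappa=0$. Then $\kappa(W)\ge0$ [Ue87], [Wa21].

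**(0.5)** Let $X$ be a smooth compact Kähler threefold and $\alpha$ a nef class. Section 2 uses the following.

(a) If $\alpha^{\dim V}\cdot V>0$ for all positive-dimensional subvarieties $V\subseteq X$, then $\alpha$ is Kähler. If $\alpha^3>0$, then $\alpha$ contains a Kähler current which is smooth outside a proper analytic subset [DP04]. Every irreducible curve with $\alpha\cdot C=0$ lies in that subset.

(b) An irreducible curve with $K_X\cdot C<0$ moves in a positive-dimensional family of cycles [Ko96, II.1.14–1.16].

(c) If $K_X$ is not pseudo-effective, then $X$ is uniruled [Br06].

**(0.6)** Let $A$ be an effective divisor in a compact manifold $X$. If $\mathcal O_A(-A)$ is ample and $A$ is connected, then $A$ can be blown down to a point [Gr62]. If $h:A\to A'$ is surjective, $\mathcal O_A(-A)$ is $h$-ample and $R^1h_*\mathcal O_A(-jA)=0$ for all $j>0$, then $h$ extends to a map $X\to X'\supset A'$ inducing an isomorphism $X\setminus A\simeq X'\setminus A'$ [Fu75, Theorem 2].

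## 1. Semi-ampleness of the canonical bundle

**(1.1)** Let $f:W\to Y$ be a fibration from a smooth compact threefold onto a smooth surface, with elliptic general fibre. Let $\delta$ be the normalised cusp form of weight 12. On a smooth fibre $\mathbf C/(\mathbf Z+\tau\mathbf Z)$, the tensor
$$s=\delta(\tau)\,(dz)^{\otimes12}$$
does not depend on the presentation. So $s$ is a holomorphic section of $12K_{W/Y}$ without zeros over the Zariski open set where $f$ is smooth. The $j$-invariant of the fibres is meromorphic on $Y$ [Bo72]. The Fourier expansions of $\delta$ and $j$ give
$$\int_{W_y}|s|^{1/6}=|\delta(\tau)|^{1/6}\,\mathrm{Im}\,\tau\ \asymp\ (1+|j(y)|)^{-1/6}\log(2+|j(y)|),\tag{$*$}$$
where $\asymp$ means that the ratio lies between two positive constants.

In particular these integrals are bounded. By Fubini, $|s|^{1/6}$ is locally integrable on $W$. By the mean value inequality, $s$ grows at most polynomially towards the singular fibres, so $s$ is meromorphic on $W$. Thus
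$$K_W\sim_{\mathbf Q}f^*K_Y+R,\qquad R=\tfrac1{12}\,\mathrm{div}(s)\ \text{ vertical.}$$

**1.2 Theorem** *If the minimal Kähler threefold $X$ is non-simple or Kummer, then $K_X$ is semi-ample.*

**Proof.** If $a(X)=3$, then $X$ is Moishezon and Kähler with rational singularities, hence projective [Nm02]. The assertion is then the theorem of Miyaoka and Kawamata [Ka92].

So let $a(X)\le2$. Take a Kähler resolution $\pi:W\to X$, which we may blow up further at will, and write
$$L=\pi^*K_X,\qquad K_W\sim_{\mathbf Q}L+E,$$
with $E$ effective and $\pi$-exceptional. We must show that $L$ is semi-ample.

Both $L$ and $E$ have non-negative degree on any covering family of curves. Hence a general fibre $F$ of a fibration onto a curve or a surface has $\kappa(F)\ge0$. If $F$ is an elliptic curve, then $E\cdot F=0$, so $E$ is vertical.

(1) *Suppose $X$ is simple and bimeromorphic to $T/G$.* The torus $T$ contains no curves or surfaces, since their translates would cover it. Take a Kähler modification $\tilde W\to T$ with a generically finite holomorphic map $r:\tilde W\to W$. As $K_{\tilde W}$ has a section, the ramification formula gives $r^*L\sim_{\mathbf Q}D$ for some $\mathbf Q$-divisor $D$.

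Every component of $D$ maps to a point of $T$. So (0.2c), with $\gamma$ the pull-back of a Kähler class of $T$, gives $D=0$. Hence $L\equiv0$ and $\kappa(L)=\kappa(r^*L)=0$, so $L$ is torsion.

(2) *Suppose $a(X)=0$ and $X$ is not simple.* By (0.3), $W$ contains only finitely many surfaces, so it has a covering family of curves. We may assume that the quotient $f:W\to Y$ is holomorphic and $Y$ is smooth. Since $Y$ is not a point and $a(Y)=0$, it is a surface. It is dominated by $W$, hence Kähler, hence a blow-up of a torus or a K3 surface. So $K_Y$ has a section, and the curves of $Y$ span a negative definite subspace of $H^{1,1}(Y,\mathbf R)$. Choose $\gamma$ orthogonal to this subspace with $\gamma^2>0$.

By Lemma 1.3 below, $F$ is elliptic. By (1.1), $L\sim_{\mathbf Q}D$ with $D$ vertical. Let $\omega$ be a Kähler class on $W$ and $Q$ a vertical prime divisor. Then
$$(f^*\gamma)^2\cdot\omega=\gamma^2\,(\omega\cdot F)>0,\qquad f^*\gamma\cdot Q\cdot\omega=0,$$
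the latter because $f(Q)$ is a point or a curve. So $D=0$ by (0.2c).

(3) *Suppose $a(X)\in\{1,2\}$.* We may assume that the algebraic reduction is a fibration $f:W\to Y$ onto a projective manifold. The sheaves $f_*\mathcal O(mK_W)$ have rank at most one (cf. [Ue75, 12.1]). Otherwise an ample twist would have two sections whose quotient is a meromorphic function on $W$ not coming from $Y$. Hence a very general fibre has $\kappa(F)=0$.

(3.1) *Let $Y$ be a curve.* Let $\rho:F\to F_0$ be the minimal model, so that $K_F$ is $\mathbf Q$-linearly equivalent to a $\rho$-exceptional divisor. Let $\gamma$ be the pull-back of a Kähler class of $F_0$. In
$$0=K_F\cdot\gamma=L|_F\cdot\gamma+E|_F\cdot\gamma$$
both terms are non-negative, so $E|_F$ is $\rho$-exceptional. Now (0.2c) gives $L|_F\sim_{\mathbf Q}0$.

Therefore $f_*\mathcal O(mL)\neq0$ for some $m>0$, and $mL+f^*H$ has a non-zero section for $H$ sufficiently ample. Its divisor is vertical. By (0.2d), $L\sim_{\mathbf Q}f^*A$ with $\deg A\ge0$. If $\deg A>0$ or $Y=\mathbf P_1$, we are done. Otherwise $L\equiv0$, and $\kappa(L)=\kappa(W)\ge0$ by (0.4b). So $L$ is torsion.

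(3.2) *Let $Y$ be a surface.* After flattening, we may assume that $\pi$ and $f$ factor through a modification $W\to V$, where $V$ is normal and $V\to Y$ is equidimensional. A divisor which $f$ maps to a point is then exceptional over $V$, hence over $X$.

By (1.1), $L\sim_{\mathbf Q}f^*K_Y+R-E$. Apply (0.2d) over a general very ample curve of $Y$. This gives a $\mathbf Q$-divisor $\Gamma$ on $Y$ such that $f$ maps the support of $R-E-f^*\Gamma$ to a finite set. This difference is exceptional over $V$, and $\mathbf Q$-linearly equivalent to a pull-back from $V$. As $V$ is normal, it is zero. So
$$R=E+f^*\Gamma,\qquad L\sim_{\mathbf Q}f^*A,\qquad A=K_Y+\Gamma,$$
and $A$ is nef because $L$ is.

Write $\Gamma=B+\frac1{12}J$, where $J$ is the polar divisor of $j$. Let $P\subset Y$ be a prime divisor, with coefficients $c$ in $\Gamma$ and $b$ in $B$. Take a small polydisc $U$ around a general point of $P$, with $P=\{y_1=0\}$, and consider
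$$I(t)=\int_{f^{-1}(U)}|y_1|^{-2(c+t)}\,|s|^{1/6}\,|dy_1\wedge dy_2|^2.$$
Integrating first along the fibres and using $(*)$, we find that $I(t)$ is finite exactly when $b+t<1$.

On the other hand $R=E+f^*\Gamma$. So the integrand is locally comparable to $|e|^2|f^*y_1|^{-2t}$ times a volume form, where $e$ is a multivalued equation of $E$. Thus $I(0)$ is finite, and $b<1$. If $b<0$, then $I(1)$ is finite, so every prime divisor of $W$ with image $P$ is a component of $E$.

Writing $B=B^+-B^-$, we have shown that $B^+$ has coefficients less than 1 and that $f^*B^-$ is $\pi$-exceptional. Let $J'\sim J$ be a general level divisor of $j$, or zero if $j$ is constant. Then $\Delta=B^++\frac1{12}J'$ has coefficients in $[0,1]$, and
$$K_Y+\Delta\sim_{\mathbf Q}A+B^-.$$

Let $M+N$ be the Zariski decomposition of $A+B^-$. By (0.4a), $M$ is semi-ample. Since $A$ is nef, $N\le B^-$. Therefore
$$f^*M\sim_{\mathbf Q}L+f^*(B^--N),$$
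where the last term is effective and $\pi$-exceptional. It lies in the base locus of every multiple of $f^*M$, so it is zero. Hence $L$ is semi-ample. ∎

The following lemma completes the proof of Theorem 1.

**1.3 Lemma** *Let $f:W\to Y$ be a fibration of compact manifolds whose general fibre $F$ is a curve of genus $g\ge2$. Then $W$ contains infinitely many prime divisors.*

**Proof.** Let $m\ge2$ and $d=h^0(mK_F)=(2m-1)(g-1)$. The Wronskian of a basis of $H^0(mK_F)$ has $gd^2$ zeros, the $m$-Weierstrass points. If $a_0<\dots<a_{d-1}$ are the vanishing orders of $|mK_F|$ at a point, the Wronskian vanishes there to order $\sum(a_i-i)$. This is at most $gd$, because $a_{d-1}\le\deg mK_F=d-1+g$. So there are at least $d$ distinct $m$-Weierstrass points.

These points sweep out a divisor in $W$. Indeed, near any point of $Y$ choose $d$ generically independent sections of the coherent sheaf $f_*\mathcal O(mK_{W/Y})$. Their Wronskian along the fibres is a meromorphic section of a line bundle. The horizontal part of its divisor does not depend on the choice, so these parts glue. We obtain divisors meeting $F$ in arbitrarily many points, which finitely many prime divisors cannot do. ∎

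## 2. Construction of contractions

**(2.1)** Let $X$ be a smooth compact Kähler threefold such that $K=K_X$ is not nef. The non-zero rational combinations of curve classes define countably many hyperplanes in $H^{1,1}(X,\mathbf R)$. Choose a Kähler class $\omega$ outside all of them, and rescale it so that
$$\alpha=K+\omega$$
is nef but not Kähler.

Call an irreducible curve $C$ *null* if $\alpha\cdot C=0$. Then $K\cdot C=-\omega\cdot C<0$. For null curves $C_1$ and $C_2$, the class $\omega$ vanishes on $(K\cdot C_2)C_1-(K\cdot C_1)C_2$. By the choice of $\omega$,
$$\text{the classes of all null curves lie on one ray in }H_2(X,\mathbf Q).\tag{$**$}$$

Let $\varphi:X\to Y$ be a fibration onto a normal space which is not an isomorphism. Suppose that it contracts only null curves and that $-K$ is ample on its fibres. Then $\varphi$ is a contraction, by the following standard argument.

The bundle $-K$ is $\varphi$-ample, so $R^i\varphi_*\mathcal O_X=0$ for $i>0$ by relative Kodaira vanishing [Na87]. The exponential sequence gives $R^1\varphi_*\mathbf Z=0$ and $R^2\varphi_*\mathbf Z=R^1\varphi_*\mathcal O_X^*$. Thus an integral class of degree 2 on a fibre comes from a line bundle. As the fibre is projective, this class is torsion if it vanishes on all curves. By the Leray sequence, $H^2(Y,\mathbf Q)$ is the annihilator in $H^2(X,\mathbf Q)$ of the contracted curves. This is a hyperplane by $(**)$.

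**2.2 Theorem** *The threefold $X$ has a contraction.*

**Proof.** By [Mo82] we may assume that $X$ is not projective.

(1) *Suppose some irreducible surface $S$ has $\alpha\cdot\omega\cdot S=0$.* On a resolution of $S$ we have $\alpha\equiv0$ by (0.2a), so $-K\equiv\omega$ there. Hence $S$ is Moishezon, and $-K|_S$ is ample by the Nakai–Moishezon criterion. All curves in $S$ are null, so $S|_S\equiv cK|_S$ for some $c\in\mathbf Q$ by $(**)$.

If $S^2\cdot\omega\ge0$, then $\alpha$ is a multiple of $[S]$ by (0.2b). The real span of $K$ and $S$ then contains a Kähler class, hence a rational one, and $X$ is projective. Therefore
$$0>S^2\cdot\omega=-c\,K^2\cdot S,$$
so $c>0$ and $-S|_S$ is ample. By (0.6) we can blow $S$ down to a point, and (2.1) applies.

From now on we assume that $\alpha\cdot\omega\cdot S>0$ for every surface $S$.

(2) *Suppose $\alpha^3>0$.* We first find an irreducible surface $S$ with $\alpha^2\cdot S=0$. By (0.5a) there is such a surface or a null curve. A null curve moves by (0.5b), which gives infinitely many null curves. By (0.5a), infinitely many of them lie on one surface $S$. On a resolution of $S$, a class of positive square is orthogonal to only finitely many curves, by the Hodge index theorem. So $\alpha^2\cdot S=0$ in this case too.

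Apply (0.2a) with $\beta=x=\alpha$ and $y=S$. Since $\alpha\cdot S\cdot\omega>0$, we get
$$\alpha\cdot S^2<0,\qquad\text{and also}\qquad \alpha\cdot K\cdot S=-\alpha\cdot\omega\cdot S<0.$$

Let $g:\hat S\to S$ be the minimal resolution of the normalisation. Adjunction reads
$$K_{\hat S}+\Gamma=g^*(K+S),$$
where $\Gamma$ is effective and contains the strict transform of the conductor. Thus $K_{\hat S}\cdot\alpha<0$. In particular $p_g(\hat S)=0$, so $\hat S$ is projective and $\alpha$ is a non-zero nef $\mathbf R$-divisor class on it, of square zero.

Decompose this class by the cone theorem for projective surfaces. Since $K_{\hat S}\cdot\alpha<0$, some negative extremal ray occurs, and $\alpha$ vanishes on it because $\alpha^2=0$. If the ray is spanned by a $(-1)$-curve, contract it and repeat; $\alpha$ descends with the same properties. We cannot reach $\mathbf P_2$, because $\alpha\ne0$. So we obtain a fibration $p:\hat S\to B$ onto a curve, with general fibre $\ell\simeq\mathbf P_1$ and $\alpha\cdot\ell=0$.

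By (0.2b), $\alpha$ is a positive multiple of $\ell$ on $\hat S$. Hence the integers $K\cdot\ell$ and $S\cdot\ell$ are negative, and
$$-2+\Gamma\cdot\ell=K\cdot\ell+S\cdot\ell\le-2.$$
So $\Gamma$ is vertical. The curves contracted by $g$ are orthogonal to $\alpha$, so they are vertical too. Therefore $g^{-1}(\mathrm{Sing}\,S)$ lies in finitely many fibres of $p$.

Choose a non-constant meromorphic function $u$ on $B$ such that $u\circ p$ vanishes on these fibres and on all singular fibres. Then $u\circ p$ descends to the normalisation of $S$. Near the preimage of $\mathrm{Sing}\,S$, a high power of it lies in the conductor ideal. This power therefore descends to a holomorphic map
$$h:S\to\mathbf P_1.$$

The fibres of $h$ consist of null curves, so $N=\mathcal O_S(-S)$ is $h$-ample by $(**)$. Away from $0$, the map $h$ is a $\mathbf P_1$-bundle followed by a finite map. Hence $R^1h_*N^k$ is supported at $0$ for all $k\ge1$. Lemma 2.3 below and (2.1) now give a contraction.

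(3) *Suppose $\alpha^3=0$.* Then
$$K\cdot(\alpha^2+\alpha\omega+\omega^2)=\alpha^3-\omega^3<0.$$
So $K$ is not pseudo-effective, and $X$ is uniruled by (0.5c). Let $(F_t)_{t\in T}$ be a covering family of cycles whose general member $F$ is an irreducible reduced rational curve. Here $T$ is the normalisation of a compact irreducible subvariety of the cycle space. Let $\mathcal C\subset T\times X$ be the graph, with projections $p:\mathcal C\to T$ and $e:\mathcal C\to X$.

(3.1) *The map $e$ is bimeromorphic.* As $X$ is not projective, it has a holomorphic 2-form $\sigma\neq0$, by Kodaira's theorem. Its kernel is a foliation by curves $\mathcal F$. Since $\Omega^2_X=T_X\otimes K$, we have $T_{\mathcal F}=-K+D$, where $D\ge0$ is the divisorial part of the zero locus of $\sigma$.

The normalisation $\iota:\mathbf P_1\to F$ is free, that is, $\iota^*T_X$ is nef. So the map $T_{\mathbf P_1}\to\iota^*\Omega^1_X$ given by $\sigma$ is zero, and $F$ is tangent to $\mathcal F$. At most one irreducible curve tangent to $\mathcal F$ passes through a regular point of $\mathcal F$. Thus $e$ is generically injective.

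(3.2) *We have $\alpha\cdot F=0$.* Suppose that $d=\alpha\cdot F>0$. For every Kähler class $\beta$, Lemma 2.4 below gives
$$\omega\cdot\beta^2=(\alpha-K)\cdot\beta^2\le(\alpha+T_{\mathcal F})\cdot\beta^2\le\Big(1+\frac2d\Big)\,\alpha\cdot\beta^2.$$
Take $\beta=\alpha+\varepsilon\omega$, and let $i$ be minimal with $\alpha^{3-i}\cdot\omega^i>0$. Then $1\le i\le3$. As $\varepsilon\to0$, the left side has exact order $\varepsilon^{i-1}$ and the right side is $O(\varepsilon^i)$. This is a contradiction. It follows that every component of every $F_t$ is null.

(3.3) *The map $e$ is finite.* The fibres of a modification are Moishezon. So if $e$ is not finite, some fibre contains an irreducible compact curve $B\times\{x\}$. Let $S_1,\dots,S_r$ be the two-dimensional components of $p^{-1}(B)$. The cycles $F_b$, $b\in B$, are connected and contain $x$. We can therefore number the $S_i$ so that $S_1\supset B\times\{x\}$ and each later $S_i$ shares with an earlier one a curve dominating $B$.

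On a resolution of $S_i$, the class $\alpha$ is a multiple of the fibre class, by (3.2) and (0.2b). So it vanishes as soon as it has degree zero on one curve dominating $B$. By induction it vanishes for all $i$. The $F_b$ are infinitely many cycles of the same volume, so some $e(S_i)$ is a surface. It satisfies $\alpha\cdot\omega\cdot e(S_i)=0$, which we have excluded.

Being finite and bimeromorphic, $e$ is an isomorphism. The fibres of $p\circ e^{-1}:X\to T$ are connected unions of null curves. By (2.1) this map is a contraction. ∎

It remains to prove the two lemmas used above.

**2.3 Lemma** *Let $S$ be an irreducible surface in a smooth compact threefold $X$, and $N=\mathcal O_S(-S)$. Let $h:S\to\mathbf P_1$ be surjective. Suppose that $N$ is $h$-ample and that $R^1h_*N^k$ is supported at $0$ for all $k\ge1$. Then there is a bimeromorphic fibration from $X$ onto a normal space whose non-trivial fibres are the connected components of the fibres of $h$.*

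**Proof.** Choose $k_0\ge1$ with $R^1h_*N^k=0$ for $k\ge k_0$. We are free to replace $h$ by $r\circ h$, where $r(z)=z^n$. This changes neither the hypotheses, nor $k_0$, nor the conclusion.

Suppose that $h$ extends to the subspace $kS$. The obstruction to extending it further to $(k+1)S$ is a class
$$o\in H^1(S,N^k\otimes h^*T_{\mathbf P_1}).$$
The obstruction for $r\circ h$ is the image of $o$ under $dr:T_{\mathbf P_1}\to r^*T_{\mathbf P_1}=\mathcal O(2n)$. For large $n$, Serre vanishing and the Leray sequence give
$$H^1(S,N^k\otimes h^*\mathcal O(2n))=H^0(\mathbf P_1,R^1h_*N^k\otimes\mathcal O(2n)).$$
Since $dr$ vanishes to order $n-1$ at $0$, it annihilates $R^1h_*N^k$ for large $n$. So $r\circ h$ extends to $(k+1)S$.

After finitely many such replacements, $h$ extends to $A=k_0S$. For $j>0$, the sheaf $\mathcal O_A(-jA)$ has a filtration with quotients $N^k$, $k\ge k_0$. Hence $R^1h_*\mathcal O_A(-jA)=0$. Apply (0.6) and take the Stein factorisation. ∎

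**2.4 Lemma** *Let $\mathcal F$ be a foliation by curves on a smooth compact Kähler threefold $X$. Let $(F_t)$ be a compact covering family whose general member $F$ is an irreducible reduced curve tangent to $\mathcal F$. If $\alpha$ is nef with $d=\alpha\cdot F>0$ and $\beta$ is Kähler, then*
$$T_{\mathcal F}\cdot\beta^2\le\frac2d\,\alpha\cdot\beta^2.$$

**Proof.** Let $Z\subset X\times X$ be the irreducible compact fourfold swept out by the surfaces $F\times F$. Let $\hat Z$ be a Kähler resolution of its normalisation which is an isomorphism over the smooth locus. Denote the projections by $p_1,p_2:\hat Z\to X$. A general fibre of $p_1$ is mapped by $p_2$ birationally onto a curve $F$.

Let $X^0$ be the regular locus of $\mathcal F$; its complement has codimension at least 2. Near $(x,x)$, with $x\in X^0$, the pairs of points on the same local leaf form a smooth fourfold. It lies in $Z$, so it is a branch of $Z$. The normal bundle of the diagonal in this branch is $T_{\mathcal F}$.

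These branches lift the diagonal to a section of $p_1$ over $X^0$. Its closure $\Delta\subset\hat Z$ is a component of the preimage of the diagonal. So $\Delta$ is a prime divisor on which $p_1=p_2$. It maps isomorphically to $X$ over $X^0$, where its normal bundle is $T_{\mathcal F}$.

Put $a=p_2^*\alpha$, $b=p_1^*\beta$ and $q(x,y)=x\cdot y\cdot b^2$. Surfaces lying over $X\setminus X^0$ have degree zero with respect to $b^2$. The projection formula therefore gives
$$q(\Delta,\Delta)=T_{\mathcal F}\cdot\beta^2,\qquad q(\Delta,a)=\alpha\cdot\beta^2,$$
$$q(\Delta,b)=\beta^3,\qquad q(a,b)=d\,\beta^3,\qquad q(b,b)=0.$$
Thus $x=d\Delta-a$ is orthogonal to $b$, which has square zero but is not in the kernel of $q$. By (0.2a), $q(x,x)$ cannot be positive. So
$$d^2\,T_{\mathcal F}\cdot\beta^2-2d\,\alpha\cdot\beta^2+q(a,a)\le0.$$
Since $a$ and $b$ are nef, $q(a,a)\ge0$, and the lemma follows. ∎

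## References

[BHPV04] Barth, W.; Hulek, K.; Peters, C.; Van de Ven, A.: Compact complex surfaces. 2nd ed., Springer 2004

[BM16] Bogomolov, F.; McQuillan, M.: Rational curves on foliated varieties. In: Foliation theory in algebraic geometry, Springer 2016

[Bo72] Borel, A.: Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem. J. Diff. Geom. 6 (1972)

[Br06] Brunella, M.: A positivity property for foliations on compact Kähler manifolds. Int. J. Math. 17 (2006)

[Ca81] Campana, F.: Coréduction algébrique d'un espace analytique faiblement kählérien compact. Inv. math. 63 (1981)

[CHP16] Campana, F.; Höring, A.; Peternell, T.: Abundance for Kähler threefolds. Ann. Sci. ENS 49 (2016)

[CP97] Campana, F.; Peternell, T.: Towards a Mori theory on compact Kähler threefolds I. Math. Nachr. 187 (1997)

[CP00] Campana, F.; Peternell, T.: Complex threefolds with non-trivial holomorphic 2-forms. J. Alg. Geom. 9 (2000)

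[DO24] Das, O.; Ou, W.: On the log abundance for compact Kähler threefolds. Manuscripta Math. 173 (2024); part II, arXiv:2306.00671

[DP04] Demailly, J.-P.; Păun, M.: Numerical characterization of the Kähler cone of a compact Kähler manifold. Ann. Math. 159 (2004)

[FF79] Fischer, G.; Forster, O.: Ein Endlichkeitssatz für Hyperflächen auf kompakten komplexen Räumen. J. reine angew. Math. 306 (1979)

[Fj84] Fujita, T.: Fractionally logarithmic canonical rings of algebraic surfaces. J. Fac. Sci. Univ. Tokyo 30 (1984)

[Fj86] Fujita, T.: Zariski decomposition and canonical rings of elliptic threefolds. J. Math. Soc. Japan 38 (1986)

[Fn12] Fujino, O.: Minimal model theory for log surfaces. Publ. RIMS 48 (2012)

[Fu75] Fujiki, A.: On the blowing down of analytic spaces. Publ. RIMS 10 (1975)

[Gr62] Grauert, H.: Über Modifikationen und exzeptionelle analytische Mengen. Math. Ann. 146 (1962)

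[HP15] Höring, A.; Peternell, T.: Mori fibre spaces for Kähler threefolds. J. Math. Sci. Univ. Tokyo 22 (2015)

[HP16] Höring, A.; Peternell, T.: Minimal models for Kähler threefolds. Inv. math. 203 (2016)

[HP24] Höring, A.; Peternell, T.: A contraction theorem for divisors fibering over a curve. arXiv:2409.15993

[HX26] Hacon, C.; Xie, L.: On the Kähler MMP and the transcendental base-point-free theorem. arXiv:2607.24986

[Ji26] Jiang, Z.: An approach to the abundance conjecture for Kähler varieties via algebraic reduction. arXiv:2604.03879

[Ka92] Kawamata, Y.: Abundance theorem for minimal threefolds. Inv. math. 108 (1992)

[Ko96] Kollár, J.: Rational curves on algebraic varieties. Springer 1996

[Mo82] Mori, S.: Threefolds whose canonical bundles are not numerically effective. Ann. Math. 116 (1982)

[Na87] Nakayama, N.: The lower semi-continuity of the plurigenera of complex varieties. Adv. Stud. Pure Math. 10 (1987)

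[Nm02] Namikawa, Y.: Projectivity criterion of Moishezon spaces and density of projective symplectic varieties. Int. J. Math. 13 (2002)

[OA26] OpenAI: Log abundance for compact Kähler spaces under logarithmic Iitaka subadditivity. Preprint, github.com/openai/math (2026)

[Pe98] Peternell, T.: Towards a Mori theory on compact Kähler threefolds II. Math. Ann. 311 (1998)

[Pe99] Peternell, T.: Towards a Mori theory on compact Kähler threefolds III. arXiv:math/9902149

[Ue73] Ueno, K.: Classification of algebraic varieties I. Comp. math. 27 (1973)

[Ue75] Ueno, K.: Classification theory of algebraic varieties and compact complex spaces. Lecture Notes in Math. 439, Springer 1975

[Ue87] Ueno, K.: On compact analytic threefolds with non-trivial Albanese tori. Math. Ann. 278 (1987)

[Wa21] Wang, J.: On the Iitaka conjecture $C_{n,m}$ for Kähler fibre spaces. Ann. Fac. Sci. Toulouse 30 (2021)
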